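# A short proof of the Brüstle–Smith–Treffinger theorem on stability functions and maximal green sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brüstle, Smith and Treffinger characterized the stability functions on an abelian length category that induce a maximal green sequence. We prove their theorem at full strength in about a page, directly from the definitions. The proof uses no Harder–Narasimhan filtrations and no semistable objects. We also give short direct proofs of their companion theorems on τ-tilting pairs and chambers, and of their criterion for green paths.

## 1. Introduction

Let $\mathcal A\neq0$ be an abelian category in which every object has finite length, and let $\mathcal P$ be a totally ordered set. A *stability function* [Ru] assigns to each nonzero object $M$ a *phase* $\phi(M)\in\mathcal P$, depending only on the isomorphism class of $M$. It must have the *see-saw property*: for $0\ne L\subsetneq M$, the phases $\phi(L),\phi(M),\phi(M/L)$ are strictly increasing, strictly decreasing, or all equal.

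A nonzero object $S$ is *stable* if $\phi(L)<\phi(S)$ whenever $0\neq L\subsetneq S$. The function $\phi$ is *discrete* if stable objects of equal phase are isomorphic. For $p\in\mathcal P$ put
$$\mathcal T_p=\{M:\ \phi(N)\ge p\text{ for every nonzero quotient }N\text{ of }M\}.$$
These classes form a chain, since $\mathcal T_q\subseteq\mathcal T_p$ for $q\ge p$.

A *torsion class* is a class of objects that contains $0$ and is closed under quotients and extensions. A *maximal green sequence* is a finite chain of torsion classes from $0$ to $\mathcal A$ that cannot be refined. Equivalently, it is a finite chain of torsion classes that contains every torsion class comparable with all its members.

The main theorem of [BST1] is Theorem 1.1 there, stated in full as Theorem 3.4.

> **Theorem A.** Suppose that $\mathcal P$ has no greatest element, or that its greatest element is not a value of $\phi$. Then the classes $\mathcal T_p$ form a maximal green sequence if and only if $\phi$ is discrete and there are only finitely many distinct classes $\mathcal T_p$.

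### Previous proofs

The proof in [BST1], revised in [BST2, Theorem 3.5], uses:

- Rudakov's theorem on Harder–Narasimhan filtrations;
- his theorem on filtrations of semistable objects by stable ones;
- the abelian category of semistable objects of a fixed phase;
- a description of $\mathcal T_p$ as an extension closure.

Its longest step builds an intermediate class as an extension closure. It then compares Harder–Narasimhan filtrations to show that this class is closed under quotients.

Cover relations and maximal chains of torsion classes have since been described in terms of bricks [BCZ, DIRRT, KD, LL]. The shortest other route to Theorem A that I know goes through Li and Qu [LQ1, §3.1]. They prove that the chain attached to a stability datum is maximal exactly when the datum is finest, using a Hom criterion for finest data due to Chen, Lin and Ruan [CLR]. This route still needs Harder–Narasimhan filtrations to obtain the datum from $\phi$, and a further argument to translate the Hom criterion into discreteness.

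### What is new

Section 2 proves Theorem A without citing any result. Two observations replace the machinery above.

1. Inclusions between $\mathcal T_p$ and an *arbitrary* torsion class can be tested on stable objects, in both directions (Lemma 3).
2. Two stable objects of equal phase are separated by a class defined by the vanishing of Hom. Such a class is automatically a torsion class.

Choosing an object of least length is a standard device. Cutting a torsion class by the left perpendicular of a brick is familiar from brick labelling [DIRRT]. The contribution here is that these two devices alone prove the theorem.

The introduction of [BST1] announces three further theorems, which we treat afterwards. Section 3 proves Theorems 1.2 and 1.3 of [BST1] without citing τ-tilting reduction or using mutation. Section 4 proves the first assertion of Theorem 1.5. Its second assertion is false, as Li and Qu showed [LQ2], and we include a short verification of this.

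## 2. Proof of Theorem A

By the see-saw property, a nonzero object $S$ is stable if and only if all its proper nonzero quotients have phase greater than $\phi(S)$. In particular,
$$\text{a stable object }S\text{ lies in }\mathcal T_p\iff\phi(S)\ge p.\tag{1}$$
For an object or class of objects $\mathcal S$, let ${}^\perp\mathcal S$ be the class of objects with no nonzero morphism to $\mathcal S$. It is a torsion class, by left exactness of Hom.

**Lemma 1.** *Every $M\ne0$ has a stable subobject of phase $\ge\phi(M)$ and a stable quotient of phase $\le\phi(M)$.*

*Proof.* Take a shortest nonzero subobject $S\subseteq M$ with $\phi(S)\ge\phi(M)$. If $0\neq L\subsetneq S$, then $\phi(L)<\phi(M)\le\phi(S)$, so $S$ is stable. Dually, a shortest nonzero quotient of phase $\le\phi(M)$ is stable. ∎

**Lemma 2.** *Let $M\in\mathcal T_p$, and let $S$ be stable with $\phi(S)\le p$. If $f:M\to S$ is nonzero, then $\phi(S)=p$ and $f$ is an epimorphism.*

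*Proof.* We have $p\le\phi(\operatorname{im}f)\le\phi(S)\le p$, and the middle inequality is strict unless $\operatorname{im}f=S$. ∎

An object outside $\mathcal T_p$ has a nonzero quotient of phase $<p$. By Lemma 1 it therefore has a stable quotient of phase $<p$. Together with Lemma 2, this gives
$$\mathcal T_p={}^\perp\{S\text{ stable}:\phi(S)<p\}.\tag{2}$$
So $\mathcal T_p$ is a torsion class.

**Lemma 3.** *Let $\mathcal X$ be a torsion class.*

*(a) If every stable object in $\mathcal X$ has phase $\ge p$, then $\mathcal X\subseteq\mathcal T_p$.*

*(b) If every stable object of phase $\ge p$ lies in $\mathcal X$, then $\mathcal T_p\subseteq\mathcal X$.*

*Proof.* (a) An object of $\mathcal X\setminus\mathcal T_p$ would have a stable quotient of phase $<p$, and this quotient would lie in $\mathcal X$.

(b) Let $0\ne M\in\mathcal T_p$. By Lemma 1, $M$ has a stable subobject $S$ with $\phi(S)\ge\phi(M)\ge p$, so $S\in\mathcal X$. The quotient $M/S$ lies in $\mathcal T_p$, hence in $\mathcal X$ by induction on length. Thus $M\in\mathcal X$. ∎

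**Proof of Theorem A.** Both conditions require the chain $\{\mathcal T_p\}$ to be finite, so assume that it is.

*Suppose that $\phi$ is discrete.* By (1), distinct phases of stable objects give distinct classes $\mathcal T_p$. So the stable objects have only finitely many phases. Let $\mathcal X$ be a torsion class comparable with every $\mathcal T_q$. We show that $\mathcal X$ belongs to the chain.

If $\mathcal X=0$, use the hypothesis on $\mathcal P$ to choose $p$ greater than the phases of all stable objects. Then $\mathcal T_p=\mathcal X$ by Lemma 3(b).

Otherwise $\mathcal X$ contains a stable object, by Lemma 1. Choose one, $S$, of least phase $p$. Then $\mathcal X\subseteq\mathcal T_p$ by Lemma 3(a). Now let $S'$ be any stable object of phase $q\ge p$.

- If $q=p$, then $S'\cong S\in\mathcal X$ by discreteness.
- If $q>p$, then $S\in\mathcal X\setminus\mathcal T_q$. Comparability gives $\mathcal T_q\subseteq\mathcal X$, so $S'\in\mathcal X$.

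Lemma 3(b) now gives $\mathcal X=\mathcal T_p$. Hence the chain is a maximal green sequence.

*Suppose that $\phi$ is not discrete.* Take nonisomorphic stable objects $S,S'$ of the same phase $p$, with $S$ no longer than $S'$. Consider the torsion class
$$\mathcal X=\mathcal T_p\cap{}^\perp S'.$$
It is contained in $\mathcal T_q$ for $q\le p$, and by Lemma 2 it contains $\mathcal T_q$ for $q>p$. So it is comparable with every member of the chain.

A nonzero map $S\to S'$ would be an epimorphism by Lemma 2, and hence an isomorphism by length. So $S\in\mathcal X$, whereas $S'\notin\mathcal X$. By (1), each $\mathcal T_q$ contains both $S$ and $S'$ or neither. Thus $\mathcal X$ is not in the chain, and the chain is not a maximal green sequence. ∎

This completes the proof of the main theorem.

**Remark (infinite chains).** For an upward closed subset $I\subseteq\mathcal P$, define $\mathcal T_I$ by replacing "$\ge p$" with "$\in I$". Statements (1), (2) and Lemma 3 hold for $\mathcal T_I$, with the same proofs. With no finiteness assumption and no hypothesis on $\mathcal P$, *the $\mathcal T_I$ form a maximal chain of torsion classes if and only if $\phi$ is discrete* (compare [LQ1]). In the first half of the proof, take
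$$I=\{q:\ q\ge\phi(S)\text{ for some stable }S\in\mathcal X\}.$$
The same two cases give $\mathcal X=\mathcal T_I$. In the second half, $\mathcal T_p\cap{}^\perp S'$ lies in $\mathcal T_I$ if $p\in I$ and contains $\mathcal T_I$ otherwise.

## 3. The companion theorems on τ-tilting pairs

Let $A$ be a finite-dimensional algebra over an algebraically closed field $k$, with $n$ simple modules. We may assume that $A$ is basic. For $\theta\in\mathbb R^n$ and $X\in\operatorname{mod}A$, write $\theta(X)=\langle\theta,\underline{\dim}\,X\rangle$.

A module $X$ is *$\theta$-semistable* if $\theta(X)=0$ and $\theta(L)\le0$ for all submodules $L$. It is *$\theta$-stable* if moreover $X\ne0$ and $\theta(L)<0$ for $0\ne L\subsetneq X$. Let $\mathfrak D$ be the set of $\theta$ admitting a nonzero semistable module. The *chambers* are the connected components of $\mathbb R^n\setminus\overline{\mathfrak D}$.

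A *τ-rigid pair* $(M,P)$ consists of a module $M$ and a projective module $P$ with $\operatorname{Hom}(M,\tau M)=0=\operatorname{Hom}(P,M)$. Pairs are taken basic and up to isomorphism. Let $r=|M|+|P|$ be the number of indecomposable summands. The pair is *τ-tilting* if $r=n$. Its cone $C^\circ(M,P)$ consists of the combinations, with all coefficients positive, of the vectors $g^{M_i}$ and $-g^{P_j}$ attached to these summands (the $g$-vectors are recalled below).

> **Theorem B** ([BST1, Theorem 1.2], with the count of stable modules). If $(M,P)$ is τ-rigid and $\theta\in C^\circ(M,P)$, then the category of $\theta$-semistable modules is equivalent to the module category of a finite-dimensional algebra. Up to isomorphism there are exactly $n-r$ $\theta$-stable modules.

> **Theorem C** ([BST1, Theorem 1.3]). The map $(M,P)\mapsto C^\circ(M,P)$ is an injection from τ-tilting pairs to chambers. It is a bijection if $A$ has only finitely many indecomposable τ-rigid modules.

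In [BST1, BST3], Theorem B is deduced from Jasso's reduction theorem [J]; see also [Y]. Our proof is a direct assembly of known ideas. These are the open orbit argument of [DK], Bongartz completion of two-term complexes [Ai, DF], the trace argument of [BST1], and the projective generator of [AMV, §3].

In [BST1], surjectivity in Theorem C is deduced from the description of the $g$-vector fan in [DIJ], which rests on mutation theory. Asai [As] later proved surjectivity for all algebras. We prove the case in Theorem C by a continuity argument along a line. The perturbation it uses also appears in [Lim, §7], but I have not seen it used for this purpose.

### Two-term complexes

We work in $D^b(\operatorname{mod}A)$, which is a Krull–Schmidt category, and write $E(U,V)=\operatorname{Hom}(U,V[1])$. A *two-term complex* is a complex $U=(U^{-1}\to U^0)$ of finitely generated projectives. Its $g$-vector is $g(U)=[U^0]-[U^{-1}]\in\mathbb Z^n$, in the basis of indecomposable projectives. The $g$-vector of a module is that of its minimal projective presentation.

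For a module $X$ there is an exact sequence
$$0\to\operatorname{Hom}(U,X)\to\operatorname{Hom}(U^0,X)\to\operatorname{Hom}(U^{-1},X)\to E(U,X)\to0.\tag{3}$$
It shows that $\operatorname{Hom}(U,X)=\operatorname{Hom}(H^0U,X)$, that $E(U,-)$ is right exact on modules, and that
$$g(U)(X)=\dim\operatorname{Hom}(U,X)-\dim E(U,X).\tag{4}$$
If $V$ is also two-term, projectivity shows that $E(U,V)=E(U,H^0V)$ and that every map $H^0U\to H^0V$ lifts to a map $U\to V$. Call $U$ *rigid* if $E(U,U)=0$.

We recall the standard dictionary [AIR, §3]. Up to contractible summands, a two-term complex $U$ is the sum of a minimal projective presentation of $M=H^0U$ and a shifted projective $P[1]$. The definition of $\tau$ gives
$$E(U,X)\cong\operatorname{Hom}(X,\tau M)^*\oplus\operatorname{Hom}(P,X).$$
So τ-rigid pairs are the same as basic rigid complexes $U=U_1\oplus\dots\oplus U_r$. The cone of the pair is $C^\circ(U)=\sum_i\mathbb R_{>0}\,g(U_i)$, with $C^\circ(0)=\{0\}$.

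**Lemma 4.** *Rigid complexes with the same $g$-vector are isomorphic. The distinct indecomposable summands of a rigid complex have linearly independent $g$-vectors.*

*Proof.* After adding contractible summands, two complexes with the same $g$-vector have the same terms $Q^{-1},Q^0$. The group $\operatorname{Aut}Q^0\times\operatorname{Aut}Q^{-1}$ acts on the affine space $\operatorname{Hom}(Q^{-1},Q^0)$. The orbit map of a point $d$ has differential $(a,b)\mapsto ad-db$, and rigidity of $d$ says exactly that this differential is surjective. So the orbit of a rigid $d$ contains a nonempty Zariski open set, and any two such orbits meet.

A nontrivial integer relation among the $g(U_i)$ would now give $\bigoplus U_i^{a_i}\cong\bigoplus U_i^{b_i}$ with $(a_i)\ne(b_i)$, contrary to the Krull–Schmidt property. ∎

**Lemma 5.** *For rigid $U$ there is a triangle $A\xrightarrow{\iota}B\to U^m\to A[1]$ such that $U\oplus B$ is a rigid two-term complex with exactly $n$ distinct indecomposable summands.*

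*Proof.* Write $A=\bigoplus_jA_j$ with $A_j$ indecomposable. A basis of $\operatorname{Hom}(U,A_j[1])$ gives a map $U^{m_j}\to A_j[1]$. Complete it to a triangle $A_j\to B_j\to U^{m_j}\to A_j[1]$, in which $B_j$ is two-term, and take the direct sum over $j$.

By construction $\operatorname{Hom}(U,U^m)\to E(U,A)$ is surjective. Since $E(U,U^m)=0$, this gives $E(U,B)=0$. For $V$ a module or a two-term complex we have $E(A,V)=0$, and so an exact sequence
$$\operatorname{Hom}(U^m,V)\to\operatorname{Hom}(B,V)\xrightarrow{\iota^*}\operatorname{Hom}(A,V)\to E(U^m,V)\to E(B,V)\to0.\tag{5}$$
Taking $V=U\oplus B$ shows that $U\oplus B$ is rigid. The $g$-vectors of its distinct indecomposable summands are independent by Lemma 4. They span $\mathbb R^n$ because $g(A_j)=g(B_j)-m_jg(U)$. So there are $n$ of them. ∎

### Proof of Theorem B

Let $U$ correspond to $(M,P)$, and put
$$\mathcal W=\{X\in\operatorname{mod}A:\ \operatorname{Hom}(U,X)=0=E(U,X)\}.$$
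This is the subcategory on which the middle map of (3), a natural transformation of exact functors, is invertible. So $\mathcal W$ is closed under kernels and cokernels. For a module $X$, let $tX$ be the sum of the images of all maps $M\to X$. Since $E(U,M)=0$, right exactness gives $E(U,tX)=0$.

*Step 1: $\mathcal W$ is the category of $\theta$-semistable modules.* If $tX\ne0$, then $\theta(tX)>0$ by (4). So a semistable $X$ has $\operatorname{Hom}(U,X)=0$, and then $\theta(X)=0$ forces $E(U,X)=0$. Conversely, let $X\in\mathcal W$. Then $\theta(X)=0$, and each submodule $L$ has $\operatorname{Hom}(U,L)=0$, so $\theta(L)\le0$.

A submodule $L$ of a semistable module is semistable exactly when $\theta(L)=0$. Hence the simple objects of $\mathcal W$ are the $\theta$-stable modules.

*Step 2: a projective generator.* Put $N=H^0B$ and $G=N/tN$. From $E(U,N)=E(U,B)=0$ we get $E(U,G)=0$. The map $\operatorname{Hom}(U,tN)\to\operatorname{Hom}(U,N)$ is bijective and $E(U,tN)=0$, so $\operatorname{Hom}(U,G)=0$. Thus $G\in\mathcal W$.

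For $X\in\mathcal W$, every map $N\to X$ kills $tN$. So (5) gives natural isomorphisms
$$\operatorname{Hom}(G,X)\cong\operatorname{Hom}(B,X)\cong\operatorname{Hom}(A,X)=X.\tag{6}$$
Therefore $\operatorname{Hom}(G,-)$ is exact and faithful on $\mathcal W$. That is, $G$ is a projective generator of the length category $\mathcal W$. By Morita's theorem, $\mathcal W\simeq\operatorname{mod}\operatorname{End}(G)$.

*Step 3: the count.* Let $\rho:\operatorname{End}(B)\to\operatorname{End}(G)$ be the induced algebra homomorphism. Under (6), it sends $f$ to the class of $f\iota\in\operatorname{Hom}(A,B)=N$ modulo $tN$. By (5) with $V=B$, it is surjective.

We claim that $\ker\rho$ consists of the maps that factor through a power of $U$. Such maps send $N$ into $tN$, so they lie in the kernel. Conversely, suppose $f\iota\in tN$. Since maps $M\to N$ lift to maps $U\to B$, we can write $f\iota=vu$ with $u:A\to U^l$ and $v:U^l\to B$. By (5), $u=w\iota$ for some $w:B\to U^l$. Then $(f-vw)\iota=0$, so $f-vw$ factors through $U^m$. This proves the claim.

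Modulo its radical, $\operatorname{End}(B)$ is a product of matrix algebras, one for each distinct indecomposable summand of $B$. By the claim, the image of $\ker\rho$ consists of exactly the factors belonging to summands of $U$. By Lemma 5, $n-r$ factors remain. So $\operatorname{End}(G)$ has $n-r$ simple modules. ∎

### Proof of Theorem C

Let $U$ correspond to a τ-tilting pair. By Lemma 4, $C^\circ(U)$ is an open convex cone. By Theorem B it misses $\mathfrak D$, and hence $\overline{\mathfrak D}$. Each boundary point lies in $C^\circ(V)$ for a proper summand $V$ of $U$, and so lies in $\mathfrak D$ by Theorem B. Thus $C^\circ(U)$ is a chamber.

If $C^\circ(U)=C^\circ(V)$, then some positive integer multiple of $g(U)$ is a combination of the $g(V_j)$ with positive integer coefficients. By Lemma 4, $U$ and $V$ have the same indecomposable summands. This proves injectivity.

Now assume finiteness. Let $\Sigma$ be the union of the cones $C^\circ(U)$ over all basic rigid $U$. It is also the union of their closures, and there are finitely many, so $\Sigma$ is closed. Put $\mathbf 1=(1,\dots,1)=g(A)$. For $\theta\in C^\circ(U)$ and all small $\varepsilon\ge0$, Lemma 5 gives
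$$\theta+\varepsilon\mathbf 1=\bigl(\theta-\varepsilon m\,g(U)\bigr)+\varepsilon\,g(B)\in\Sigma.$$

Fix $\eta\in\mathbb R^n$. The set $J=\{t\in\mathbb R:\eta+t\mathbf 1\in\Sigma\}$ is closed. It contains all $t\ll0$, because $C^\circ(A[1])$ is the negative orthant. With each of its points $t$, it contains an interval $[t,t+\varepsilon)$. Hence $J=\mathbb R$, and so $\Sigma=\mathbb R^n$.

A point of any chamber therefore lies in some $C^\circ(U)$. It admits no stable module, so $r=n$ by Theorem B, and the chamber is $C^\circ(U)$. ∎

## 4. Green paths

A *green path* is a continuous family $(\theta_t)_{t\in[0,1]}$ from $\mathbf 1$ to $-\mathbf 1$ such that, for each module $X\neq0$, the function $t\mapsto\theta_t(X)$ has exactly one zero. Call this zero $\phi(X)$. By continuity, $\theta_t(X)>0$ for $t<\phi(X)$ and $\theta_t(X)<0$ for $t>\phi(X)$.

For $0\ne L\subsetneq X$ and $t=\phi(X)$, we have $\theta_t(L)+\theta_t(X/L)=0$, which gives the see-saw property. So $\phi$ is a stability function with values in $[0,1]$, and it never takes the value $1$.

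> **Corollary D** (first assertion of [BST1, Theorem 1.5]). Suppose that a green path has only finitely many stable modules up to isomorphism. Then it induces a maximal green sequence if and only if their phases are pairwise distinct.

*Proof.* By (2) there are only finitely many classes $\mathcal T_p$. Apply Theorem A. ∎

Theorem 1.5 of [BST1] also asserts that every maximal green sequence comes from a green path. This was restated as a conjecture in [BST2], where the paths are called red. Li and Qu [LQ2] disproved it with a sequence of length eleven in type $D_4$. The following example shows that two torsion classes already give an obstruction.

**Example.** Take the $D_4$ quiver with arrows $1\to3$, $2\to3$, $3\to4$. For a connected set $I$ of vertices, let $X_I$ be the representation with $k$ at the vertices of $I$, identity maps between them, and $0$ elsewhere. Put
$$\mathcal T={}^\perp X_{134},\qquad\mathcal T'={}^\perp(X_{134}\oplus X_{23}).$$

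The socle of $X_{134}$ is $X_4$, so $X_3\in\mathcal T$ and $X_{23}\in\mathcal T\setminus\mathcal T'$. A map from $X_{1234}$ to $X_{134}$ or to $X_{23}$ vanishes at vertex $2$ or $1$, respectively. It therefore vanishes at vertex $3$, and then everywhere. So $X_{1234}\in\mathcal T'$.

By Gabriel's theorem there are finitely many indecomposables, hence finitely many torsion classes. So $\mathcal T'\subsetneq\mathcal T$ extends to a maximal green sequence.

Suppose that a green path induces this sequence. Then $\mathcal T=\mathcal T_s$ and $\mathcal T'=\mathcal T_u$ with $s<u$, so $\phi(X_3)\ge s$ and $\phi(X_{1234})\ge u$. The module $X_{134}$ has no nonzero submodule in $\mathcal T_s$, so $\phi(X_{134})<s$ by Lemma 1 and (1). Likewise $\phi(X_{23})<u$. For $Y=X_1\oplus X_4$ we obtain
$$\theta_s(Y)=\theta_s(X_{134})-\theta_s(X_3)<0,\qquad\theta_u(Y)=\theta_u(X_{1234})-\theta_u(X_{23})>0.$$
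Hence $u<\phi(Y)<s$, a contradiction.

## References

- [AIR] T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014).
- [Ai] T. Aihara, *Tilting-connected symmetric algebras*, Algebr. Represent. Theory 16 (2013).
- [AMV] L. Angeleri Hügel, F. Marks, J. Vitória, *Silting modules and ring epimorphisms*, arXiv:1504.07169.
- [As] S. Asai, *The wall-chamber structures of the real Grothendieck groups*, Adv. Math. 381 (2021).
- [BCZ] E. Barnard, A. Carroll, S. Zhu, *Minimal inclusions of torsion classes*, Algebr. Comb. 2 (2019).
- [BST1] T. Brüstle, D. Smith, H. Treffinger, *Stability conditions, τ-tilting theory and maximal green sequences*, arXiv:1705.08227.
- [BST2] T. Brüstle, D. Smith, H. Treffinger, *Stability conditions and maximal green sequences in abelian categories*, arXiv:1805.04382.
- [BST3] T. Brüstle, D. Smith, H. Treffinger, *Wall and chamber structure for finite-dimensional algebras*, Adv. Math. 354 (2019), arXiv:1805.01880.
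- [CLR] M. Chen, Y. Lin, S. Ruan, *Stability approach to torsion pairs on abelian categories*, arXiv:2303.12599.
- [DF] H. Derksen, J. Fei, *General presentations of algebras*, Adv. Math. 278 (2015).
- [DIJ] L. Demonet, O. Iyama, G. Jasso, *τ-tilting finite algebras, bricks and g-vectors*, arXiv:1503.00285.
- [DIRRT] L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas, *Lattice theory of torsion classes: beyond τ-tilting theory*, Trans. Amer. Math. Soc. Ser. B 10 (2023).
- [DK] R. Dehy, B. Keller, *On the combinatorics of rigid objects in 2-Calabi–Yau categories*, Int. Math. Res. Not. (2008).
- [J] G. Jasso, *Reduction of τ-tilting modules and torsion pairs*, Int. Math. Res. Not. (2015).
- [KD] B. Keller, with an appendix by L. Demonet, *A survey on maximal green sequences*, arXiv:1904.09247.
- [Lim] *Limits and colimits in silting theory with applications to the wall and chamber structure of an algebra*, arXiv:2605.07555.
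- [LL] F. Li, S. Liu, *On maximal green sequences in abelian length categories*, arXiv:1910.06510.
- [LQ1] F. Li, K. Qu, *Theory of infinite maximal green sequences: finest stability data, CBHO sequence and cluster quiver pattern*, arXiv:2606.14552.
- [LQ2] F. Li, K. Qu, *Stability functions inducing stability data*, arXiv:2610.34657.
- [Ru] A. Rudakov, *Stability for an abelian category*, J. Algebra 197 (1997).
- [Y] T. Yurikusa, *Wide subcategories are semistable*, Doc. Math. 23 (2018).
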